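\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\id}{\mathrm{id}}
\title{A Short Proof of the Comparison between Takai and Treumann Dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a finite abelian $p$-group $G$, Nadig showed that $p$-completed $K$-theory carries the Takai equivalence $-\rtimes G\colon KK^G\to KK^{\hat G}$, on objects of finite type, to Treumann's equivalence $\Fun(BG,\Perf(KU_p))\simeq\Fun(B\hat G,\Perf(KU_p))$. We give a short proof. The comparison map is induced by one explicit $*$-homomorphism, and it is a $p$-adic equivalence because $1-\chi$ is nilpotent modulo $p$ for every character $\chi$. The argument applies to all of $KK^G$, and Treumann's duality theorem comes out as a consequence.
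\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite abelian $p$-group $G$, with character group $\hat G$. This note concerns two constructions that trade an action of $G$ for an action of $\hat G$.

One is the crossed product, which turns a $G$-$C^*$-algebra $A$ into a $\hat G$-$C^*$-algebra $A\rtimes G$. Applying it twice returns $A$ up to matrices \cite{Tak}.

\begin{theorem}[\textbf{Takai Duality}]\label{takai}
The $G$-$C^*$-algebras $(A\rtimes G)\rtimes\hat G$ and $A\otimes\End(\ell^2G)$ are naturally isomorphic.
\end{theorem}

The other belongs to stable homotopy theory. The $2$-cocycle
\begin{equation}\label{cocycle}
E\big((g,\chi),(g',\chi')\big)=\chi'(g)
\end{equation}
defines an action of $G\times\hat G$ on the $p$-complete $K$-theory spectrum $KU_p$. Call the resulting module $\mathbf M$, and put $T_G(N)=(N\otimes_{KU_p[G]}\mathbf M)_p$; precise definitions are in Section \ref{sec:treumann}. The next result is from \cite[Sec.~3.6]{Tre}.

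\begin{theorem}[\textbf{Treumann Duality}]\label{treumann}
$T_G$ is an equivalence from $\Fun(BG,\Perf(KU_p))$ to $\Fun(B\hat G,\Perf(KU_p))$.
\end{theorem}

Nadig \cite{Nad} related the two by means of the stable $\infty$-category $KK^G$ of Bunke, Engel and Land \cite{BEL}. His proof replaces $A\rtimes G$ by $(A\otimes\mathbf B)\rtimes G$, where $\mathbf B$ is $\End(\ell^2G)$ with an action of $G\times\hat G$, and identifies $K(\mathbf B)_p$ with $\mathbf M$ through a simplicial homotopy. It then invokes Bunke's theorem that the assembly map of a cyclic $p$-group is a $p$-adic equivalence \cite{Bun23}, and extends it to products of cyclic groups. Finiteness is handled by Mathew's generation theorem \cite[Appendix]{Tre}, $K(1)$-local ambidexterity and the Atiyah--Segal completion theorem. Theorem \ref{treumann} is a further input.

The proof below uses none of these five theorems. Besides the formal properties of $KK^G$ and the Morita invariance of $K$-theory, it needs equivariant Bott periodicity for one-dimensional representations. Its starting point is the homomorphism
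\[
A\otimes\End(\ell^2G)\longrightarrow(A\rtimes G)\otimes\End(\ell^2G),\qquad a\otimes e_{h,k}\longmapsto u_h^*au_k\otimes e_{h,k}.
\]
This is strictly equivariant for suitable actions of $G\times\hat G$, so it yields the comparison map together with all of its coherences. That map is an equivalence on $A\otimes C(G)$ by inspection. Modulo $p$, every object of $KK^G$ is built in finitely many steps from its tensor product with $C(G)$ (Lemma \ref{thick}). This one fact gives both the comparison and the finiteness.

Several ingredients are borrowed. The algebra $\mathbf B$ and the equivalence $K(\mathbf B)_p\simeq\mathbf M$ are Nadig's, and Lemma \ref{twist} is a shorter argument with the same unitaries. Lemma \ref{thick} is an instance of the Euler class method of Atiyah and Segal \cite{AS}, in the form developed by Mathew, Naumann and Noel \cite{MNN}. Euler classes also underlie Bunke's theorem, and related completion theorems in $KK$-theory are due to Arano and Kubota \cite{AK}. On Kasparov groups, Corollary \ref{equiv} is due to Baaj and Skandalis \cite{BS}. An equivalence between the categories of all $p$-complete representations of $G$ and $\hat G$ is known from the chromatic Fourier transform \cite{BCSY}.

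Sections \ref{sec:crossed} and \ref{sec:takai} construct the equivalence $-\rtimes G\colon KK^G\to KK^{\hat G}$, and Section \ref{sec:treumann} defines $T_G$. Let $r_G\colon KK^G\to\Fun(BG,\Mod(KU_p))$ be $p$-completed $K$-theory, and let $KK^{G,ft}$ be the full subcategory on which it takes perfect values. In Section \ref{sec:comparison} we prove the main theorem of \cite{Nad}, in the following form.

\begin{theorem}\label{main}
The square
\[
\begin{tikzcd}[column sep=huge,row sep=large]
KK^{G,ft}\ar[r,"-\rtimes G"]\ar[d,"r_G"'] & KK^{\hat G,ft}\ar[d,"r_{\hat G}"]\\
{\Fun(BG,\Perf(KU_p))}\ar[r,"T_G"'] & {\Fun(B\hat G,\Perf(KU_p))}
\end{tikzcd}
\]
is well defined and commutes up to natural equivalence, and its horizontal functors are equivalences. The same holds with all of $KK^G$ and $KK^{\hat G}$ in the top row and all $p$-complete $KU_p$-modules in the bottom row.
\end{theorem}

\section{Crossed Products in Equivariant $KK$-theory}\label{sec:crossed}

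\subsection{The $\infty$-category $KK^G$}

Our $C^*$-algebras need not be unital or separable. Tensor products are maximal and carry the diagonal action. We write $\mathbb K(H)$ for the compact operators on $H$, and $\delta_g$ for the indicator function of $g\in G$.

\begin{ddd}
A functor $F$ from $G$-$C^*$-algebras to a cocomplete stable $\infty$-category is admissible if
\begin{enumerate}
\item it is homotopy invariant;
\item $F(0)\simeq0$, and $F$ sends semi-split extensions (those with an equivariant completely positive contractive section) to fibre sequences;
\item it inverts $A\otimes\mathbb K(H')\to A\otimes\mathbb K(H)$ for every equivariant isometry $H'\to H$ of nonzero separable $G$-Hilbert spaces;
\item $F(A)$ is the colimit of the $F(A')$ over the separable invariant subalgebras $A'\subset A$.
\end{enumerate}
\end{ddd}

\begin{theorem}[{\cite[Thms.~1.18, 3.3, Props.~1.20, 1.21]{BEL}}]\label{universal}
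There is a presentably symmetric monoidal stable $\infty$-category $KK^G$ with an admissible symmetric monoidal functor $kk^G$ from $G$-$C^*$-algebras. Separable algebras become compact objects, and their mapping spectra compute Kasparov's groups. For cocomplete stable $\mathcal D$, restriction along $kk^G$ is an equivalence from the $\infty$-category of colimit-preserving functors $KK^G\to\mathcal D$ to that of admissible functors into $\mathcal D$.
\end{theorem}

In particular, a natural transformation between colimit-preserving functors on $KK^G$ may be constructed on algebras, and its invertibility may be tested there. We usually omit $kk^G$ from the notation.

For the trivial group, $K=KK(\C,-)$ is a colimit-preserving lax symmetric monoidal functor to modules over $KU=K(\C)$. Applied to $G$-$C^*$-algebras it is admissible, so it extends to
\[
K\colon KK^G\longrightarrow\Fun(BG,\Mod(KU)),\qquad\text{and we set}\quad r_G(X)=K(X)_p .
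\]
We use two more standard facts.

\emph{Induction is left adjoint to restriction} \cite[Thm.~1.23]{BEL}. Thus evaluation on $[\delta_1]\in K_0(C(G))$ is an equivalence of spectra
\begin{equation}\label{frobenius}
KK^G(C(G),X)\xrightarrow{\ \simeq\ }K(X)\qquad(X\in KK^G).
\end{equation}

\emph{Equivariant Bott periodicity} \cite{Ati}, \cite[\S5]{Kas}. Let $\C_\chi$ be the plane with $G$ acting through a character $\chi$. The Bott class $\C\to C_0(\C_\chi)$ is an equivalence in $KK^G$. Its composite with evaluation at $0$ is the Euler class
\[
\epsilon_\chi=1-\chi^{\pm1}\in KK^G_0(\C,\C)=\mathbb Z[\hat G].
\]
The sign in the exponent depends on conventions and plays no role.

\subsection{The crossed product}

Put $V=\ell^2G$, with basis $(\delta_h)$ and matrix units $e_{h,k}\in\End(V)$. For a $G$-$C^*$-algebra $(A,\alpha)$, the crossed product is
\[
A\rtimes G=\bigoplus_{g\in G}Au_g,\qquad u_gu_h=u_{gh},\quad u_g^*=u_{g^{-1}},\quad u_gau_g^*=\alpha_g(a),
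\]
and $\chi\in\hat G$ acts on $Au_g$ by the scalar $\chi(g)$. No completion is needed, because the regular representation
\[
\pi\colon A\rtimes G\to A\otimes\End(V),\qquad\pi(au_g)=\sum_h\alpha_h(a)\otimes e_{h,hg},
\]
is injective with closed image.

\begin{prop}\label{descent}
The crossed product extends essentially uniquely to a colimit-preserving functor $-\rtimes G\colon KK^G\to KK^{\hat G}$.
\end{prop}

\begin{proof}
We check that $A\mapsto kk^{\hat G}(A\rtimes G)$ is admissible.
\begin{enumerate}
\item We have $C([0,1],A)\rtimes G=C([0,1],A\rtimes G)$.
\item Exactness can be read off from the summands $Au_g$. An equivariant completely positive contractive section $t$ gives the $\hat G$-equivariant section $au_g\mapsto t(a)u_g$. Under $\pi$ this is a restriction of $t\otimes\id$, so it is completely positive and contractive.
\item Let $\rho$ be the action on $H$. Then $(a\otimes b)u_g\mapsto au_g\otimes b\rho_g$ is an isomorphism $(A\otimes\mathbb K(H))\rtimes G\cong(A\rtimes G)\otimes\mathbb K(H)$. It is natural for equivariant isometries, and it is $\hat G$-equivariant for the trivial action on $H$.
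\item A separable subalgebra of $A\rtimes G$ lies in $A'\rtimes G$, where $A'$ is generated by the $G$-translates of the coefficients of a dense sequence. So the algebras $A'\rtimes G$ with $A'$ separable are cofinal among the separable invariant subalgebras of $A\rtimes G$.\qedhere
\end{enumerate}
\end{proof}

\section{Takai Duality for Finite Groups}\label{sec:takai}

For a finite group, Takai's isomorphism takes a few lines to write down. Define unitaries on $V$ by $\lambda_g\delta_h=\delta_{gh}$ and $m_\chi\delta_h=\overline{\chi(h)}\,\delta_h$. They satisfy
\begin{equation}\label{weyl}
\lambda_ge_{h,k}\lambda_g^*=e_{gh,gk},\qquad
m_\chi e_{h,k}m_\chi^*=\chi(h^{-1}k)\,e_{h,k},\qquad
\lambda_gm_\chi\lambda_g^*=\chi(g)\,m_\chi .
\end{equation}
In Theorem \ref{takai}, $G$ acts on $\End(V)$ by $\Ad\lambda$. It is identified with the dual of $\hat G$ by evaluation, so $g$ multiplies the generator $v_\chi$ of the second crossed product by $\chi(g)$.

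\begin{proof}[Proof of Theorem \ref{takai}]
For $x\in A\rtimes G$, send $xv_\chi$ to $\pi(x)(1\otimes m_\chi)$. This is natural in $A$, and it is a $*$-homomorphism by the second relation in \eqref{weyl}. The first relation shows that $\pi(x)$ is $G$-invariant, and the third then gives equivariance.

The $m_\chi$ form a basis of the diagonal matrices. Hence the span of the $v_\chi$ has a basis $(q_k)_{k\in G}$ corresponding to $(e_{k,k})$. Our map sends $au_gq_k$ to $\alpha_{kg^{-1}}(a)\otimes e_{kg^{-1},k}$, so it is bijective.
\end{proof}

\begin{kor}\label{equiv}
The functors $-\rtimes G\colon KK^G\to KK^{\hat G}$ and $-\rtimes\hat G\colon KK^{\hat G}\to KK^G$ are mutually inverse.
\end{kor}

\begin{proof}
A constant unit vector in $V$ gives a natural map $A\to A\otimes\End(V)\cong(A\rtimes G)\rtimes\hat G$ which $kk^G$ inverts. Apply Theorem \ref{universal}, and then exchange $G$ and $\hat G$.
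\end{proof}

\section{Treumann's Functor}\label{sec:treumann}

We define $\mathbf M$ as in \cite[Sec.~4]{Nad}, through $C^*$-categories. Unital $C^*$-categories, unital $*$-functors and unitary natural isomorphisms form a $(2,1)$-category. The $\Mod(KU)$-valued $K$-theory of unital $C^*$-algebras extends to this $(2,1)$-category and inverts Morita equivalences; see \cite{Bun19} and \cite[Thm.~16.18]{BE}. We need only one kind of Morita equivalence. Let $\Hilb$ be the $C^*$-category of finite-dimensional Hilbert spaces, and let $W\neq0$ be one of them. The inclusion $\End(W)\to\Hilb$ of the full subcategory on $W$ is a Morita equivalence, since every object is a summand of some $W^{\oplus n}$. In particular $K(\Hilb)\simeq KU$.

Let $\Gamma$ be a finite group. A functor from $B\Gamma$ to a $(2,1)$-category is an object with endomorphisms $F_x$ and associative, normalized $2$-cells $\mu_{x,y}\colon F_xF_y\Rightarrow F_{xy}$. A morphism from $(F,\mu)$ to $(F',\mu')$ is a $1$-morphism $\iota$ with $2$-cells $\sigma_x\colon F'_x\iota\Rightarrow\iota F_x$ such that $\sigma_1=\id$ and
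\begin{equation}\label{coherence}
(\iota\mu_{x,y})\circ(\sigma_xF_y)\circ(F'_x\sigma_y)=\sigma_{xy}\circ(\mu'_{x,y}\iota).
\end{equation}
A normalized $2$-cocycle $c\colon\Gamma\times\Gamma\to U(1)$ therefore gives an action on $\Hilb$, with $F_x=\id$ and $\mu_{x,y}=c(x,y)$. Denote its $K$-theory by $KU_c\in\Fun(B\Gamma,\Mod(KU))$. For $c=1$ this is $KU$ with the trivial action.

\begin{ddd}
Take $\Gamma=G\times\hat G$ and the cocycle $E$ of \eqref{cocycle}, and put $\mathbf M=(KU_E)_p$. For $N\in\Fun(BG,\Mod(KU_p))$, set
\[
T_G(N)=(N\otimes_{KU_p[G]}\mathbf M)_p=\big((N\otimes_{KU_p}\mathbf M)_{hG}\big)_p ,
\]
where $G$ acts diagonally and $\hat G$ acts through $\mathbf M$.
\end{ddd}

\begin{lem}\label{twist}
Let $(U_x)_{x\in\Gamma}$ be unitaries on a finite-dimensional Hilbert space $W\neq0$ with $U_xU_y=c(x,y)U_{xy}$, and let $\Gamma$ act on $\End(W)$ by $\Ad U$. For $\Gamma$-$C^*$-algebras $D$ there is a natural equivalence
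\[
K(D)\otimes_{KU}KU_c\simeq K(D\otimes\End(W))\quad\text{in }\Fun(B\Gamma,\Mod(KU)).
\]
\end{lem}

\begin{proof}
Let $\iota\colon\End(W)\to\Hilb$ be the inclusion. Since $U_xb=(\Ad U_x)(b)\,U_x$, the unitary $U_x$ is a natural isomorphism $\sigma_x\colon\iota\Rightarrow\iota\circ\Ad U_x$. Condition \eqref{coherence} reads $U_xU_y=c(x,y)U_{xy}$. So $\iota$ is an equivariant Morita equivalence, and $K(\End(W))\simeq KU_c$.

The product map $K(D)\otimes_{KU}K(\End(W))\to K(D\otimes\End(W))$ is equivariant because it is natural. To see that it is an equivalence we may forget the actions, and a corner embedding then replaces $\End(W)$ by $\C$.
\end{proof}

We also record the usual test for perfectness.

\begin{lem}\label{perfect}
For a $KU$-module $N$, the $KU_p$-module $N_p$ is perfect if and only if each homotopy group of $N/p$ is finite.
\end{lem}

\begin{proof}
We have $N/p\simeq N_p/p$. The finiteness condition defines a thick subcategory containing $KU_p$, so it holds for perfect modules.

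Conversely, $\pi_n(N_p)/p$ embeds in $\pi_n(N/p)$ and so is finite. Lifting generators gives a map $\mathbb Z_p^k\to\pi_n(N_p)$ of derived $p$-complete groups. Its cokernel is derived $p$-complete and $p$-divisible, hence zero. Thus there is a map to $N_p$ from a finite sum of shifts of $KU_p$ which is onto on homotopy groups. The homotopy groups of its fibre are finitely generated and free, as $\mathbb Z_p$ is a principal ideal domain. The fibre is therefore also a finite sum of shifts of $KU_p$, and $N_p$ is perfect.
\end{proof}

\section{The Comparison of the Two Dualities}\label{sec:comparison}

Let $\Gamma=G\times\hat G$. We use two actions of $\Gamma$ on $\End(V)$:
\begin{itemize}
\item on $\mathbf B$, the element $(g,\chi)$ acts by $\Ad(m_\chi\lambda_g)$;
\item on $\mathbf B_0$, it acts by $\Ad(\lambda_g)$.
\end{itemize}
By \eqref{weyl}, $m_\chi\lambda_g\,m_{\chi'}\lambda_{g'}=\chi'(g)\,m_{\chi\chi'}\lambda_{gg'}$. So the first family of unitaries has cocycle $E$, while the second has cocycle $1$.

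Given a $G$-$C^*$-algebra $A$, let $\Gamma$ act on $A$ through $G$ and on $A\rtimes G$ through $\hat G$. Define
\[
\theta_A\colon A\otimes\mathbf B\to(A\rtimes G)\otimes\mathbf B_0,\qquad\theta_A(a\otimes e_{h,k})=u_h^*au_k\otimes e_{h,k}.
\]
This is the inclusion followed by conjugation with the unitary multiplier $\sum_hu_h^*\otimes e_{h,h}$, familiar from Fell's absorption principle. So it is a $*$-homomorphism, and it is natural in $A$. It is also $\Gamma$-equivariant:
\begin{align*}
\theta_A\big((g,\chi)\cdot(a\otimes e_{h,k})\big)
&=\chi(h^{-1}k)\,u_{gh}^*\alpha_g(a)u_{gk}\otimes e_{gh,gk}\\
&=\chi(h^{-1}k)\,u_h^*au_k\otimes e_{gh,gk}
=(g,\chi)\cdot\theta_A(a\otimes e_{h,k}),
\end{align*}
where the last step uses $u_h^*au_k\in Au_{h^{-1}k}$.

Applying Lemma \ref{twist} to the source and the target turns $K(\theta_A)$ into a $\Gamma$-equivariant map $K(A)\otimes_{KU}KU_E\to K(A\rtimes G)$. The action on its target is pulled back from $\hat G$, and $(-)_{hG}$ is left adjoint to this pullback. We obtain a natural $\hat G$-equivariant map
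\[
\tau_A\colon\big(K(A)\otimes_{KU}KU_E\big)_{hG}\longrightarrow K(A\rtimes G).
\]
Both sides are colimit-preserving functors on $KK^G$. By Theorem \ref{universal}, $\tau$ extends to a natural transformation $\tau_X$ for $X\in KK^G$.

We first evaluate $\tau$ on induced objects. The computation is the simplest case of Green's imprimitivity theorem; compare \cite[Ex.~1.3]{Bun23}.

\begin{lem}\label{free}
For $X\in KK^G$, the map $\tau_{X\otimes C(G)}$ is an equivalence, and its target is equivalent to $K(X)$ as a spectrum.
\end{lem}

\begin{proof}
By Theorem \ref{universal} it suffices to treat an algebra $X=D$, provided that the second equivalence is natural in $D$. Put $A=D\otimes C(G)$, and define the non-equivariant homomorphism $j\colon D\to A$ by $j(d)=d\otimes\delta_1$. Then $A$ is the direct sum of the $G$-translates of the ideal $j(D)$. Hence
\[
D\otimes\End(V)\to A\rtimes G,\qquad d\otimes e_{h,k}\mapsto u_h\,j(d)\,u_k^*,
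\]
is a $*$-isomorphism. It identifies $j\colon D\to A\rtimes G$ with a corner embedding, which gives a natural equivalence $K(D)\simeq K(A\rtimes G)$.

In the same way, $A\otimes\mathbf B$ is the direct sum of the $G$-translates of $j(D)\otimes\mathbf B$, and $j'(d)=j(d)\otimes e_{1,1}$ is a corner embedding of $D$ into this ideal. So $K(j')$ exhibits $K(A\otimes\mathbf B)$ as the $G$-object induced from $K(D)$, and the first map in
\[
K(D)\longrightarrow K(A\otimes\mathbf B)_{hG}\xrightarrow{\ \tau_A\ }K\big((A\rtimes G)\otimes\mathbf B_0\big)
\]
is an equivalence. The composite is induced by $\theta_Aj'\colon d\mapsto j(d)\otimes e_{1,1}$, which is a corner embedding by the first paragraph. Therefore $\tau_A$ is an equivalence.
\end{proof}

Write $\langle Z\rangle$ for the thick subcategory of $KK^G$ generated by $Z$, that is, its closure under shifts, cofibres and retracts.

\begin{lem}\label{thick}
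If $Y\in KK^G$ is annihilated by a power of $p$, then $Y\in\langle Y\otimes C(G)\rangle$.
\end{lem}

\begin{proof}
Fix $\chi\in\hat G$. Let $G$ act through $\chi$ on the closed unit disc $\mathbb D$, on its boundary $S$, and on the finite subgroup $\chi(G)\subset S$. Restriction of functions gives extensions
\begin{gather*}
0\to C_0(\C_\chi)\to C(\mathbb D)\to C(S)\to0,\\
0\to C_0(\mathbb R)\otimes C(\chi(G))\to C(S)\to C(\chi(G))\to0.
\end{gather*}
Both are semi-split by linear interpolation: along radii, with value $0$ at the centre, in the first case, and along arcs in the second. Since $\mathbb D$ contracts equivariantly to $0$, the first extension and Bott periodicity identify $Y\otimes C(S)$ with the cofibre of $\epsilon_\chi\colon Y\to Y$. The second shows that $Y\otimes C(S)\in\langle Y\otimes C(\chi(G))\rangle$.

As $|G|$ is a power of $p$,
\[
\epsilon_\chi^{|G|}\equiv1-\chi^{\pm|G|}=0\pmod p .
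\]
So $\epsilon_\chi^n$ acts as zero on $Y$ for some $n\geq1$, and its cofibre is $Y\oplus\Sigma Y$. By the octahedral axiom, this cofibre is an iterated extension of $n$ copies of the cofibre of $\epsilon_\chi$. It follows that
\begin{equation}\label{step}
Y\in\langle Y\otimes C(S)\rangle\subset\langle Y\otimes C(\chi(G))\rangle .
\end{equation}

Now choose characters $\chi_1,\dots,\chi_r$ which identify $G$ with $\prod_i\chi_i(G)$, so that $C(G)\cong\bigotimes_iC(\chi_i(G))$. Any tensor product with $Y$ is again annihilated by a power of $p$. We may thus apply \eqref{step} for $\chi_1,\dots,\chi_r$ in turn.
\end{proof}

\begin{prop}\label{compare}
There is a natural equivalence $T_G(r_G(X))\simeq r_{\hat G}(X\rtimes G)$ for $X\in KK^G$. If $X\in KK^{G,ft}$, then $X\rtimes G\in KK^{\hat G,ft}$.
\end{prop}

\begin{proof}
The object $Y=X/p$ is annihilated by $p^2$, so $Y\in\langle Y\otimes C(G)\rangle$ by Lemma \ref{thick}.

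The objects on which $\tau$ is an equivalence form a thick subcategory. It contains $Y\otimes C(G)$ by Lemma \ref{free}, and hence it contains $Y$. Thus $\tau_X$ is an equivalence modulo $p$, and so after $p$-completion. The natural map $K(X)\otimes_{KU}KU_E\to K(X)_p\otimes_{KU_p}\mathbf M$ is an equivalence modulo $p$ as well, and homotopy orbits preserve this property. Together these give
\[
T_G(r_G(X))\xleftarrow{\ \simeq\ }\Big(\big(K(X)\otimes_{KU}KU_E\big)_{hG}\Big)_p\xrightarrow[\simeq]{\ (\tau_X)_p\ }r_{\hat G}(X\rtimes G).
\]

The objects $Z$ for which each homotopy group of $K(Z\rtimes G)$ is finite also form a thick subcategory. If $X\in KK^{G,ft}$, it contains $Y\otimes C(G)$ by Lemmas \ref{free} and \ref{perfect}, and hence it contains $Y$. Since $K(Y\rtimes G)\simeq K(X\rtimes G)/p$, Lemma \ref{perfect} shows that $X\rtimes G\in KK^{\hat G,ft}$.
\end{proof}

To deduce Treumann duality from Takai duality, we only need to know that every module is functorially the $K$-theory of an object of $KK^G$.

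\begin{lem}\label{section}
There is a functor $s\colon\Fun(BG,\Mod(KU))\to KK^G$ with $K\circ s\simeq\id$.
\end{lem}

\begin{proof}
The functor $K$ preserves colimits, and by \eqref{frobenius} it preserves limits. So it has a left adjoint $s$. The class $[\delta_1]$ determines a map $KU[G]\to K(C(G))$ out of the free object, and \eqref{frobenius} says that this map is the unit of the adjunction at $KU[G]$. It is an equivalence, because the classes $[\delta_g]$ form a basis of $K_*(C(G))$ over $\pi_*KU$. Since $Ks$ preserves colimits and $KU[G]$ generates under shifts and colimits, the unit is an equivalence everywhere.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{treumann}]
By Proposition \ref{compare}, the square commutes on all of $KK^G$. By Corollary \ref{equiv}, the functors $-\rtimes G$ and $-\rtimes\hat G$ are inverse equivalences. Proposition \ref{compare}, applied to $G$ and to $\hat G$, shows that they restrict to inverse equivalences between $KK^{G,ft}$ and $KK^{\hat G,ft}$.

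It remains to treat the bottom row. Recall that $p$-complete modules over $KU$ and over $KU_p$ are the same, and that they include the perfect $KU_p$-modules. For such a module $N$ with $G$-action, Lemma \ref{section} gives $N\simeq r_G(sN)$ naturally. Hence $T_GN\simeq r_{\hat G}(sN\rtimes G)$, and
\[
T_{\hat G}T_GN\simeq r_G\big((sN\rtimes G)\rtimes\hat G\big)\simeq r_G(sN)\simeq N,
\]
naturally in $N$. If $N$ is perfect over $KU_p$, then $sN\in KK^{G,ft}$, so $T_GN\simeq r_{\hat G}(sN\rtimes G)$ is perfect too. The same statements hold with $G$ and $\hat G$ exchanged. Therefore $T_G$ and $T_{\hat G}$ are inverse equivalences, both on $p$-complete modules and on perfect ones.
\end{proof}

\end{document}
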